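\documentclass{amsproc}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\begin{document}
\title[Type $B_{n}$ Intertwining]{The Intertwining Operator for the Hyperoctahedral Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33C52; Secondary 33C67, 33C70, 33C80}
\keywords{intertwining operator, Dunkl operators, Dixon--Anderson integral, Bessel functions}
\begin{abstract}
The reflection group of type $B_n$ has a two-parameter family of commuting
Dunkl operators. We express the operator that intertwines them with the
partial derivatives as an explicit iterated integral in $n(3n-1)/2$ variables,
for every $n$ and all parameters $\kappa_1\geq0$, $\kappa_2>0$. Type $D_n$ is
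included. For $\kappa_2>\frac12$ the integrand needs no derivatives, and for
$\kappa_2\geq\frac12$ the Bessel function is obtained as the Laplace transform
of an explicit probability measure. The proof constructs a joint eigenfunction
of Dunkl operators in $2n-1$ variables and takes divided differences in pairs
of these variables.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}

This paper gives an explicit integral for the intertwining operator of the
hyperoctahedral group $W_n$ (type $B_n$), in \emph{every} rank and with
\emph{two} parameters. Let $\sigma_j$ change the sign of $x_j$, let
$\sigma_{jl}$ exchange $x_j$ and $x_l$, and put
$\tau_{jl}=\sigma_j\sigma_l\sigma_{jl}$. The operators
\begin{equation}\label{dunkl}
T_j=\frac{\partial}{\partial x_j}+\kappa_1\frac{1-\sigma_j}{x_j}
+\kappa_2\sum_{l\neq j}\left(\frac{1-\sigma_{jl}}{x_j-x_l}
+\frac{1-\tau_{jl}}{x_j+x_l}\right),\qquad1\leq j\leq n,
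\end{equation}
in which the division is performed last, commute for all $\kappa_1,\kappa_2$
(Dunkl \cite{D1}). For $\kappa_1,\kappa_2\geq0$ there is a unique
degree-preserving linear bijection $V_n$ of the polynomials with $V_n1=1$ and
$T_jV_n=V_n\,\partial/\partial x_j$ \cite{D2}. The Dunkl kernel
$K_n(x,y)=V_n(\exp\langle\cdot,y\rangle)(x)$ is entire, and its average
$K_n^0(x,y)$ over the orbit of $x$ is the Bessel function; the subscript
denotes the rank. See \cite{DX,RV} for the general theory.

R\"osler \cite{R} proved that $f\mapsto V_nf(x)$ is a probability measure on
the convex hull of the orbit of $x$. After a partial result of Langen
\cite{L}, its absolute continuity was established by Jiang, Jing, Liu and Wang
\cite{JJLW}. They realize the measure through the infinite paths of a Markov
chain on the orbit. These results hold for all finite reflection groups, but
they do not provide a finite-dimensional integral with an explicit weight.

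Such integrals were found for $S_3$ by Dunkl \cite{D3} and Amri \cite{Am}, and
for all symmetric groups by Sawyer \cite{S2}. De Bie and Lian \cite{DL}
treated the dihedral kernels. In type $B$, Dunkl \cite{D4} handled $n=2$ with
$\kappa_1=\kappa_2=\kappa$. His formula contains a derivative and needs
$\kappa>\frac12$; for $\kappa>\frac32$ it becomes a sevenfold integral without
derivatives. He left open the case of two parameters and the case $n\geq3$.
Amri and Demni \cite{AD} obtained a Laplace integral for $K_2$ when
$\kappa_1+\kappa_2>\frac12$. In higher rank, Sawyer \cite{S1} gave Laplace
integrals for the Bessel function when $\kappa_2\in\{\frac12,1,2\}$ and
$\kappa_1$ is large enough. We know of no earlier finite-dimensional integral
with an explicit weight for $V_n$ when $n\geq3$ and $\kappa_1,\kappa_2>0$.

Theorem \ref{main} supplies one for all $n$, $\kappa_1\geq0$ and $\kappa_2>0$.
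Theorem \ref{pure} removes the derivatives from it when $\kappa_2>\frac12$.
The value $\kappa_1=0$ gives type $D_n$. In the omitted case $\kappa_2=0$ the
operator $V_n$ is a tensor power of $V_1$.

\subsection{The Rectangular Matrix Integral}

This subsection explains the choice of variables and is not used in the
proofs. Let $\mathbb{F}$ be $\mathbb{R}$, $\mathbb{C}$ or $\mathbb{H}$, of
real dimension $d$, and let $m\geq n$. For $2\kappa_2=d$ and
$2\kappa_1+1=d(m-n+1)$, the function $K_n^0(x,y)$ is the mean of
$\exp(\sum_jy_j\operatorname{Re}M_{jj})$ over the $n\times m$ matrices $M$
with singular values $|x_j|$. Deleting row $n$ leaves a matrix $M'$ with
squared singular values $u_1,\dots,u_{n-1}$. Deleting column $n$ as well leaves
singular values $|z_1|,\dots,|z_{n-1}|$. Each step produces interlacing
variables with a Dixon--Anderson density. This mechanism is well known; see
Guhr and Kohler \cite{GK} and Forrester and Rains \cite{FR}.

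The eigenspaces of $M'^{*}M'$, for the eigenvalues $u_0=0,u_1,\dots,u_{n-1}$,
have real dimensions $2\kappa_1+1,2\kappa_2,\dots,2\kappa_2$. Project the
deleted row and the $n$-th coordinate vector onto the $i$-th eigenspace. The
product $\rho_i$ of the two lengths is determined by $x,z,u$. Hence
$\operatorname{Re}M_{nn}=\sum_i\rho_it_i$, where $t_i$ is the cosine of a
random angle. The resulting integral makes sense for general parameters. It
remains to find the weight that passes from $K_n^0$ to $K_n$, and a proof that
does not use matrices.

\subsection{Interlacing and the measure}

Throughout, $\kappa_1\geq0$, $\kappa_2>0$ and
\[
k_0=\kappa_1+\tfrac12,\qquad k_1=\dots=k_{n-1}=k=\kappa_2,\qquad N=2n-1.
\]
For a vector $x$ of any length put $x^2=(x_1^2,x_2^2,\dots)$ and
\begin{gather*}
\Delta(x)=\prod_{j<l}(x_l-x_j),\qquad p(x)=\Delta(x^2)\prod_jx_j,\qquad
\varepsilon(x)=\operatorname{sgn}p(x),\\
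\omega(x)=\varepsilon(x)\,|\Delta(x^2)|^{2k}\prod_j|x_j|^{2\kappa_1}.
\end{gather*}
Every reflection changes the sign of $p$, $\varepsilon$ and $\omega$. We call
$x$ \emph{regular} if $p(x)\neq0$.

For regular $x\in\mathbb{R}^n$ let $\Omega_x$ be the set of pairs $(z,u)$,
with $z\in\mathbb{R}^{n-1}$ and $0=u_0<u_1<\dots<u_{n-1}$, such that each
interval $(u_{i-1},u_i)$ contains exactly one $x_j^2$ and exactly one $z_l^2$,
and the remaining $x_j^2$ exceeds $u_{n-1}$. Note that $z$ is then regular. Let
$(q_1,\dots,q_N)=(x^2,z^2)$. Unless a range is shown, the index $i$ runs over
$0,\dots,n-1$. Set
\begin{equation}\label{defs}
\begin{gathered}
P(s)=\prod_{a=1}^N(s-q_a),\qquad R(s)=\prod_i(s-u_i),\qquad
\rho_i=\frac{\sqrt{-P(u_i)}}{|R'(u_i)|},\\
h=\prod_{1\leq i<l\leq n-1}(u_l-u_i)^{2k}\prod_{i\geq1}u_i^{k_0+k-1},\qquad
\phi=h\prod_i\rho_i^{2k_i}.
\end{gathered}
\end{equation}
Here $P(u_i)<0$ because an odd number of the $q_a$ exceed $u_i$. Define a
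signed measure on $\Omega_x$ by
\[
d\mu_x=c_n\frac{\varepsilon(z)}{\omega(x)}\,\phi\,du\,dz,\qquad
c_n=\frac{\Gamma(nk+1)\,\Gamma(k_0+(n-1)k)}
{\Gamma(k+1)^n\,\Gamma(k)^{n-1}\,\Gamma(k_0+1)},
\]
where $du=du_1\cdots du_{n-1}$. For $c>-\frac12$ let $\beta_c$ be the
probability measure on $[-1,1]$ proportional to $(1-t^2)^{c-1/2}dt$, and let
$\beta_{-1/2}$ have mass $\frac12$ at each of $\pm1$. For
$t=(t_0,\dots,t_{n-1})$ write $d\beta(t)=\prod_id\beta_{k_i}(t_i)$.

The weight is built from the rational functions and operators
\begin{gather*}
A_{ji}=\frac{u_i+x_jz_j}{(x_j^2-u_i)(z_j^2-u_i)}\quad(1\leq j<n),\qquad
A_{ni}=\frac{x_n}{x_n^2-u_i},\\
\theta_i=k_i+\frac{t_i}{2}\frac{\partial}{\partial t_i},\qquad
[\theta]_m=\theta(\theta-k)\cdots(\theta-(m-1)k),\qquad[\theta]_0=1.
\end{gather*}
Let $I_r$ be the set of all maps $\iota:\{1,\dots,r\}\to\{0,\dots,n-1\}$. For
$\iota\in I_r$ put $A_\iota=\prod_{j\leq r}A_{j,\iota(j)}$ and
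$\theta_\iota=\prod_i[\theta_i]_{m_i}$, where $m_i=\#\iota^{-1}(i)$.

\begin{definition}
The functions $\Lambda_0,\dots,\Lambda_n$ of $(x,z,u,t)$ are given by the
following identity in a scalar variable $y$:
\begin{equation}\label{Lambda}
\sum_{r=0}^n\Lambda_ry^r=e^{-y\langle\rho,t\rangle}
\Big(\sum_{\iota\in I_n}A_\iota\theta_\iota
+\frac y2\sum_{\iota\in I_{n-1}}A_\iota\theta_\iota\Big)
e^{y\langle\rho,t\rangle}.
\end{equation}
For a smooth function $f(z,\xi)$ on $\mathbb{R}^{n-1}\times\mathbb{R}$ and
regular $x\in\mathbb{R}^n$ let
\begin{equation}\label{U}
U_nf(x)=\int_{\Omega_x}\int_{[-1,1]^n}\sum_{r=0}^n\Lambda_r\,
\frac{\partial^rf}{\partial\xi^r}\big(z,\langle\rho,t\rangle\big)\,
d\beta(t)\,d\mu_x(z,u).
\end{equation}
\end{definition}

Each $\Lambda_r$ is a linear combination of the $A_\iota$ whose coefficients
are polynomials in $k_0$, $k$ and the products $\rho_it_i$. In the main result,
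$U_m$ and $V_m$ act on the first $m$ variables of a function.

\begin{theorem}\label{main}
Let $n\geq1$, $\kappa_1\geq0$ and $\kappa_2>0$. The integral \eqref{U}
converges absolutely. If $f$ is a polynomial, then $U_nf$ agrees with a
polynomial on the regular set, and, with $V_0$ the identity,
\[
V_n=U_nV_{n-1}=U_nU_{n-1}\cdots U_1.
\]
\end{theorem}

The factor $U_m$ uses $3m-2$ variables of integration, so there are
$n(3n-1)/2$ in all. For $n=1$ the set $\Omega_x$ is a point of mass $x/k_0$,
and an integration by parts turns \eqref{U} into the classical formula
\begin{equation}\label{rank1}
V_1f(x)=\int_{-1}^1f(xt)(1+t)\,d\beta_{k_0-1}(t).
\end{equation}
We assume $n\geq2$ from now on.

Averaging over the group makes the weight positive. With
$\Delta(u)=\Delta(u_0,\dots,u_{n-1})$ set
\[
S=\frac{p(x)\,p(z)\,\Delta(u)^2}{n!\,\prod_i|P(u_i)|},\qquad
d\nu_x=k_0k^{n-1}S\,d\mu_x.
\]

\begin{corollary}\label{bessel}
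For regular $x$ and $y=(y',y_n)\in\mathbb{C}^{n-1}\times\mathbb{C}$,
\[
K_n^0(x,y)=\int_{\Omega_x}K_{n-1}^0(z,y')
\prod_i{}_0F_1\big(k_i;\tfrac14y_n^2\rho_i^2\big)\,d\nu_x(z,u).
\]
If $\kappa_2\geq\frac12$, the product equals
$\int e^{y_n\langle\rho,t\rangle}\prod_id\beta_{k_i-1}(t_i)$, and iteration
expresses $K_n^0(x,\cdot)$ as the Laplace transform of an explicit probability
measure.
\end{corollary}

Both statements are proved in Section \ref{sctproof}. We first settle
convergence and normalization. Put
\[
\delta_a=\min_{i\geq1}|q_a-u_i|,\qquad
M=\prod_{j<n}|z_j|^{-1}\prod_{a=1}^N\delta_a^{-1},\qquad
Q=\frac{\prod_{i\geq1}|P(u_i)|}{\Delta(u_1,\dots,u_{n-1})^2},
\]
so that
\begin{equation}\label{phi}
\phi=Q^k\,|P(0)|^{k_0}\prod_{i\geq1}u_i^{-k_0-k-1}.
\end{equation}

\begin{lemma}\label{bounds}
The following hold on $\Omega_x$, with constants $C$ that are locally uniform
in the regular point $x$.
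\begin{enumerate}
\item $\|z\|^2+(\sum_i\rho_i)^2\leq\|x\|^2$.
\item $Q\leq C\prod_a\delta_a$ and $\phi\leq CQ^k\prod_j|z_j|^{2k_0}$.
\item $|A_\iota|\leq CM$ for $\iota\in I_{n-1}\cup I_n$. If $\iota$ omits the
value $0$, then also $|A_\iota|/\rho_0\leq CM$.
\item $MQ^c\prod_j|z_j|^{2c_0}$ is integrable over $\Omega_x$ for all
$c,c_0>0$.
\end{enumerate}
In particular \eqref{U} converges absolutely.
\end{lemma}

\begin{proof}
(1) By interlacing, the numbers
\[
b_i=\frac{\prod_j(u_i-z_j^2)}{R'(u_i)},\qquad
b_i'=-\frac{\prod_j(u_i-x_j^2)}{R'(u_i)}
\]
are positive, and $\rho_i^2=b_ib_i'$. Partial fractions give $\sum b_i=1$ and
$\sum b_i'=\|x\|^2-\sum u_i\leq\|x\|^2-\|z\|^2$. Apply the Cauchy--Schwarz
inequality.

(2) Let $X_1<\dots<X_n$ be the $x_j^2$ in increasing order, so that
$X_i<u_i<X_{i+1}$ for $i\geq1$. Then $u_1$ and the differences $u_l-u_i$ with
$l\geq i+2$ are bounded below. For $2\leq i\leq n-1$ the interval
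$(u_{i-1},u_i)$ contains two of the $q_a$, and each satisfies
$(q_a-u_{i-1})(u_i-q_a)\leq(u_i-u_{i-1})\delta_a$. This absorbs the factor
$(u_i-u_{i-1})^2$ in the denominator of $Q$. Each of the other three $q_a$
satisfies $\prod_{i\geq1}|q_a-u_i|\leq C\delta_a$. The bound for $\phi$ follows
from \eqref{phi}.

(3) The $\delta_a$ and $|z_j|$ are bounded above. Now use the definition of
$A_{ji}$, noting that $A_{j0}=1/(x_jz_j)$ for $j<n$, that $A_{n0}=1/x_n$, and
that $\rho_0^{-1}\leq C\prod_j|z_j|^{-1}$.

(4) By (2) the function is at most
$C\prod_j|z_j|^{2c_0-1}\prod_a\delta_a^{c-1}$, and
$\delta_a^{c-1}\leq\sum_{i\geq1}|q_a-u_i|^{c-1}$. Since $u_i>X_1$ for
$i\geq1$, the integral of this majorant over each $z_j$ is bounded uniformly
in $u$. What remains is a finite sum of products
$\prod_j|X_j-u_{i(j)}|^{c-1}$. These are integrable because the $X_j$ are
distinct.
\end{proof}

\begin{proposition}\label{prob}
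The measure $\nu_x$ is a probability measure, invariant under the action of
$W_{n-1}$ on $z$.
\end{proposition}

\begin{proof}
By \eqref{phi} its density is
\begin{equation}\label{nu}
\frac{c_nk_0k^{n-1}}{n!}\cdot
\frac{|\Delta(z^2)|\prod_j|z_j|^{2k_0-1}\prod_{i\geq1}|P(u_i)|^{k-1}}
{|\Delta(x^2)|^{2k-1}\,\Delta(u_1,\dots,u_{n-1})^{2k-2}
\prod_{i\geq1}u_i^{k_0+k-1}},
\end{equation}
which is positive and invariant. The Dixon--Anderson integral \cite{Di,An}
states that, for $s_j>0$ and integration over
$e_1<\lambda_1<e_2<\dots<\lambda_{n-1}<e_n$,
\[
\int\Delta(\lambda)\prod_{l,j}|\lambda_l-e_j|^{s_j-1}d\lambda
=\frac{\prod_j\Gamma(s_j)}{\Gamma(\sum_js_j)}
\prod_{j<l}(e_l-e_j)^{s_j+s_l-1}.
\]
Apply it to the $z_j^2$, in each of their $(n-1)!$ orders, with nodes $u_i$
and exponents $k_i$. Then apply it to $u$, with nodes $X_j$ and all exponents
equal to $k$. The total mass is
\[
\frac{c_nk_0k^{n-1}}{n}\cdot
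\frac{\Gamma(k_0)\Gamma(k)^{n-1}}{\Gamma(k_0+(n-1)k)}\cdot
\frac{\Gamma(k)^n}{\Gamma(nk)}=1.\qedhere
\]
\end{proof}

\subsection{Contents}

Section 2 computes the group average of $U_n$, removes the derivatives from
\eqref{U}, and writes out the case $n=2$. It then deduces Theorem \ref{main}
from two identities for the kernel of $U_n$. These identities are proved in
Section 3. Section 4 discusses the limits of the results.

\section{The Intertwining Operator}

\subsection{The kernel and its group average}

Fix $y\in\mathbb{C}$. Let
\[
\varphi_i(\zeta)=\zeta^{k_i}\,{}_0F_1\big(k_i+1;\tfrac14y^2\zeta\big),\qquad
\psi=h\prod_i\varphi_i(\rho_i^2),
\]
and let $\vartheta_i$ act on $\psi$ by applying $\zeta\,d/d\zeta$ to the factor
$\varphi_i$. Define $\vartheta_\iota$ in the same way as $\theta_\iota$. The
power series gives
\begin{equation}\label{ode}
\vartheta_i\varphi_i=k_i\zeta^{k_i}{}_0F_1\big(k_i;\tfrac14y^2\zeta\big),\qquad
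\vartheta_i(\vartheta_i-k_i)\varphi_i=\tfrac14y^2\zeta\,\varphi_i.
\end{equation}
Poisson's integral $\int e^{yt}d\beta_c(t)={}_0F_1(c+1;y^2/4)$ shows that
\[
\vartheta_\iota\psi=\phi\int\theta_\iota e^{y\langle\rho,t\rangle}\,d\beta(t).
\]
Hence, for a smooth function $g(z)$,
\begin{align}
U_n(ge^{y\xi})(x)&=\frac{c_n}{\omega(x)}\int_{\mathbb{R}^{n-1}}
\Phi(x,z)\,\varepsilon(z)\,g(z)\,dz,\label{UPhi}\\
\Phi(x,z)&=\int_{\{u:\,(z,u)\in\Omega_x\}}
\Big(\sum_{\iota\in I_n}A_\iota\vartheta_\iota
+\frac y2\sum_{\iota\in I_{n-1}}A_\iota\vartheta_\iota\Big)\psi\,du.\label{Phi}
\end{align}

\begin{proposition}\label{average}
For regular $x$,
\[
\frac1{|W_n|}\sum_{w\in W_n}U_n(ge^{y\xi})(wx)
=\int_{\Omega_x}g(z)\prod_i{}_0F_1\big(k_i;\tfrac14y^2\rho_i^2\big)\,d\nu_x.
\]
In particular $U_n1$ has mean $1$ on every regular orbit.
\end{proposition}

\begin{proof}
Replacing $x$ by $wx$ preserves $\Omega_x$ and each $\vartheta_\iota\psi$, and
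multiplies $\omega(x)$ by $\det w$. So we must compute
$|W_n|^{-1}\sum_w\det(w)A_\iota(wx)$. This vanishes for $\iota\in I_{n-1}$,
since $A_\iota$ is then independent of $x_n$. For $\iota\in I_n$, take the odd
part in each $x_j$ and then alternate over the permutations. The result is
\[
\frac{x_1\cdots x_n}{n!}\,
\det\Big(\frac1{x_l^2-u_{\iota(j)}}\Big)_{l,j=1}^n\,
\prod_{j<n}\frac{z_j}{z_j^2-u_{\iota(j)}}.
\]
It vanishes unless $\iota$ is bijective, and then
$\vartheta_\iota=\vartheta_0\cdots\vartheta_{n-1}$. The sum over the bijections
is $\prod_jx_j\prod_jz_j/n!$ times a product of two determinants. The first has
entries $1/(x_l^2-u_i)$. The second has entries $1/(z_j^2-u_i)$ and a last row
of ones. By Cauchy's formula and its limiting case, they equal
\[
(-1)^{\binom n2}\frac{\Delta(x^2)\Delta(u)}{\prod_{l,i}(x_l^2-u_i)}
\quad\text{and}\quad
(-1)^{\binom n2}\frac{\Delta(z^2)\Delta(u)}{\prod_{j,i}(z_j^2-u_i)}.
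\]
Since $\prod_a(q_a-u_i)=|P(u_i)|$, the sum is $S$. Now use the first formula in
\eqref{ode}, and Proposition \ref{prob} for the last assertion.
\end{proof}

\subsection{An integral without derivatives}

For $c>\frac12$ we have
\begin{equation}\label{lower}
\frac{2c-1}{1-t^2}\,d\beta_c(t)=2c\,d\beta_{c-1}(t).
\end{equation}
For $c=\frac12$ we let the right side define the left side. This convention is
needed only when $\kappa_1=0$.

\begin{theorem}\label{pure}
Let $\kappa_1\geq0$ and $\kappa_2>\frac12$, and put
\[
Y_i=\frac1{\rho_i}\Big(\frac{(2k_i-1)t_i}{1-t_i^2}
-\frac{\partial}{\partial t_i}\Big),\qquad
\Lambda^{*}=\Lambda_0+\sum_{r=1}^nY_{n-r}\cdots Y_{n-1}\Lambda_r.
\]
Then for regular $x$ and continuous $f$,
\[
V_nf(x)=\int_{\Omega_x}\int_{[-1,1]^n}
(V_{n-1}f)\big(z,\langle\rho,t\rangle\big)\,\Lambda^{*}\,d\beta(t)\,d\mu_x(z,u),
\]
and the integral converges absolutely. On continuous functions, $V_n$ and
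$V_{n-1}$ are defined by R\"osler's measures.
\end{theorem}

\begin{proof}
We deduce this from Theorem \ref{main}. On functions of
$\xi=\langle\rho,t\rangle$ we have
$\partial/\partial\xi=\rho_i^{-1}\partial/\partial t_i$ for every $i$. The
transpose of this operator with respect to $\beta_{k_i}$ is $Y_i$; when
$k_0=\frac12$ the convention \eqref{lower} supplies the boundary terms. In the
$r$-th term of \eqref{U}, integrate by parts once in each of
$t_{n-r},\dots,t_{n-1}$. This gives the formula for polynomials, as an iterated
integral.

By \eqref{lower} the measures in $t$ that occur are finite. The $\rho_i$ are
bounded, and $\prod_{i\geq1}\rho_i^{-1}\leq CQ^{-1/2}$. The factor
$\rho_0^{-1}$ occurs only together with
\[
\Lambda_n=2^{-n}\sum_{\iota\in I_{n-1}\cup I_n}A_\iota
\prod_i(\rho_it_i)^{m_i},
\]
where it cancels unless $\iota$ omits $0$. By Lemma \ref{bounds} the total
variation of $\Lambda^{*}d\beta\,d\mu_x$ is therefore at most
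$C\int MQ^{k-1/2}\prod_j|z_j|^{2k_0}\,du\,dz<\infty$. Finally, approximate a
continuous $f$ by polynomials, uniformly on the ball of radius $\|x\|$. Both
$V_n$ and $V_{n-1}$ are contractions for the supremum norm on this ball, which
contains $(z,\langle\rho,t\rangle)$ by Lemma \ref{bounds}(1).
\end{proof}

For the group considered in \cite{D4} the result can be written with a bounded
weight and a measure independent of $x$.

\begin{corollary}\label{B2}
Let $\kappa_1>0$, $\kappa_2>\frac12$. Let $\mu$ be the probability measure on
$0<b<1$, $-1<s,t_0,t_1,t_2<1$ with density proportional to
\[
\big(b(1-b)(1-s^2)\big)^{\kappa_2-1}|s|^{2\kappa_1}
\big((1-t_0^2)(1-t_2^2)\big)^{\kappa_1-1}(1-t_1^2)^{\kappa_2-3/2}.
\]
For $x\in\mathbb{R}^2\setminus\{0\}$ put
\begin{gather*}
D=x_2^2-x_1^2,\qquad\eta=\sqrt{(1-b)x_1^2+bx_2^2},\qquad
\lambda=\sqrt{b(1-b)(1-s^2)},\\
\begin{aligned}
\gamma=\frac2{\eta^2}\Big\{&(1-b)(\eta+x_1s)(x_1s+\eta t_0)+b(1-s^2)x_2^2\\
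&+\lambda x_2t_1(\eta+\eta t_0+2x_1st_0)
+\frac{2\kappa_1-2\kappa_2+1}{2\kappa_2-1}D\lambda^2(1-t_1^2)\Big\}.
\end{aligned}
\end{gather*}
Then for every polynomial $f$,
\[
V_2f(x)=\int f\Big(\eta st_2,\frac{x_1x_2st_0+D\lambda t_1}{\eta}\Big)
(1+t_2)\,\gamma\,d\mu.
\]
\end{corollary}

\begin{proof}
Let $x$ be regular, and substitute $u_1=\eta^2$, $z=\eta s$. By \eqref{nu},
$\nu_x$ becomes the $(b,s)$-marginal of $\mu$. Also
$d\mu_x=(k_0kS)^{-1}d\nu_x$ with $S^{-1}=2x_1x_2sD\lambda^2/\eta$, and
\[
A_{10}=\frac1{x_1\eta s},\quad A_{11}=\frac{\eta+x_1s}{bD\eta(1-s^2)},\quad
A_{20}=\frac1{x_2},\quad A_{21}=\frac{x_2}{(1-b)D}.
\]
The measures $\beta_c$ are even, so we may use the signed values
$\rho_0=x_1x_2s/\eta$ and $\rho_1=D\lambda/\eta$. Apply one of the operators
listed below to $e^{y\langle\rho,t\rangle}$ and integrate against $d\beta$. By
\eqref{ode}, \eqref{lower} and integration by parts, this is the same as
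multiplying by the corresponding function and integrating against
$k_0k\,d\beta_{k_0-1}(t_0)\,d\beta_{k-1}(t_1)$:
\begin{gather*}
\theta_0\theta_1\to1,\qquad\frac y2\theta_0\to\frac{t_1}{\rho_1},\qquad
\frac y2\theta_1\to\frac{t_0}{\rho_0},\qquad
[\theta_1]_2\to\frac{\rho_1}{\rho_0}t_0t_1,\\
[\theta_0]_2\to\frac{\rho_0}{\rho_1}t_0t_1+\frac{2(k_0-k)}{2k-1}(1-t_1^2).
\end{gather*}
In \eqref{Lambda} these operators have the coefficients
$A_{10}A_{21}+A_{11}A_{20}$, $A_{10}$, $A_{11}$, $A_{11}A_{21}$ and
$A_{10}A_{20}$. Their combination, divided by $S$, is $\gamma$. Expand in
powers of $y$ and use Theorem \ref{main} and \eqref{rank1}. Finally
$\sqrt{1-b}\,|x_1|\leq\eta$ and $\sqrt b\,|x_2|\leq\eta$, so $\gamma$ is bounded
uniformly in $x$. Dominated convergence extends the formula to all $x\neq0$.
\end{proof}

\subsection{\label{sctproof}Proof of the intertwining property}

We work first with large parameters, where no boundary terms arise.

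\begin{lemma}\label{smooth}
There is $k^{*}>N+1$, depending only on $n$, with the following property. If
$k,k_0>k^{*}$, then $\varepsilon(z)\Phi(x,z)$ has first derivatives in $(x,z)$
for regular $x$ and all $z\in\mathbb{R}^{n-1}$. The function and these
derivatives are continuous in $(x,z,y)$. The function vanishes when
$\|z\|>\|x\|$ or $z$ is not regular.
\end{lemma}

\begin{proof}
Let $\Omega$ be the open set of triples $(x,z,u)$ with $x$ regular and
$(z,u)\in\Omega_x$. The factor $\varepsilon(z)$ is locally constant on
$\Omega$. Keep $x$ in a compact set of regular points and $y$ in a bounded set.
Let $\delta$ be the least of the numbers $|z_j|$ and $\delta_a$. Then
$\delta\to0$ at the boundary of $\Omega$, and $|u_l-u_i|\geq\delta$ for
$l\neq i$.

The integrand of \eqref{Phi} is a finite sum of terms $\phi A_\iota$ multiplied
by entire functions of $y$ and the bounded quantities $\rho_i^2$. Hence it and
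its first derivatives are $O(\phi\,\delta^{-m})$ for some $m$ depending only on
$n$. By Lemma \ref{bounds}(2), $\phi=O(\delta^{\min(k,2k_0)})$. So for large
$k$ and $k_0$ the integrand times $\varepsilon(z)$, extended by zero, is of
class $C^1$. Its support in $u$ is bounded, and we may integrate. The last
assertion follows from the definition of $\Omega_x$.
\end{proof}

Let $\widetilde T_j^x$ and $\widetilde T_j^z$ be the operators \eqref{dunkl} of
$W_n$ in $x$ and of $W_{n-1}$ in $z$, both taken with the parameters
$(-\kappa_1,-\kappa_2)$. Section 3 is devoted to the next theorem.

\begin{theorem}\label{kernel}
Let $k>N+1$ and $y\neq0$. At each regular point $(x,z)\in\mathbb{R}^N$,
\[
(\widetilde T_j^x+\widetilde T_j^z)\Phi=0\quad(1\leq j<n),\qquad
\widetilde T_n^x\Phi=y\Phi.
\]
\end{theorem}

Passing from such identities to integral operators is the method of kernel
functions, familiar for Calogero--Sutherland operators (see \cite{HL}). The
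uniqueness argument below, by means of the Euler operator, goes back to
\cite{D2,D3}.

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $k,k_0>k^{*}$. Write \eqref{dunkl} as
$T_j=\partial_j+\sum_\alpha\kappa_\alpha\alpha_j
\langle\alpha,x\rangle^{-1}(1-\sigma_\alpha)$, summed over the positive roots.
Since $\sigma_\alpha\omega=-\omega$ and
$\partial_j\omega/\omega=2\sum_\alpha\kappa_\alpha\alpha_j/\langle\alpha,x\rangle$,
\[
T_j^x(\omega^{-1}\Phi)=\omega^{-1}\widetilde T_j^x\Phi.
\]
In the variable $z$ the transpose of $T_j^z$ for Lebesgue measure is
$-\partial_j+\sum_\alpha\kappa_\alpha\alpha_j
\langle\alpha,z\rangle^{-1}(1+\sigma_\alpha)$. By Lemma \ref{smooth},
$\varepsilon\Phi$ is a compactly supported $C^1$ function of $z$ and each
$\varepsilon\Phi/\langle\alpha,z\rangle$ is bounded. As
$\sigma_\alpha\varepsilon=-\varepsilon$, we obtain for a polynomial $g$
\[
\int\varepsilon\Phi\,T_j^zg\,dz=-\int\varepsilon\,(\widetilde T_j^z\Phi)\,g\,dz.
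\]
For regular $x$ the point $(x,z)$ is regular for almost all $z$. So
\eqref{UPhi} and Theorem \ref{kernel} give, for $y\neq0$,
\[
T_jU_n(ge^{y\xi})=U_n\big((T_j^zg)e^{y\xi}\big)\quad(j<n),\qquad
T_nU_n(ge^{y\xi})=y\,U_n(ge^{y\xi}).
\]
Extract the Taylor coefficients in $y$ by Cauchy's formula, which commutes with
$T_j$ by Lemma \ref{smooth}. It follows that $V'=U_nV_{n-1}$ maps polynomials to
$C^1$ functions on the regular set, and that
\begin{equation}\label{inter}
T_jV'f=V'\partial_jf,\qquad1\leq j\leq n.
\end{equation}

Give $x$ and $z$ degree $1$ and $u$ degree $2$. Then $\rho_i$ has degree $1$,
$d\nu_x$ has degree $0$, and $S$ has degree $-N$, so $d\mu_x$ has degree $N$.
The degree of $A_\iota$ is $-N$ on $I_n$ and $1-N$ on $I_{n-1}$. Thus $V'$
preserves the degree of homogeneity. We also have
\[
\sum_jx_jT_j=\sum_jx_j\partial_j+\mathcal{C},\qquad
\mathcal{C}=\sum_\alpha\kappa_\alpha(1-\sigma_\alpha).
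\]
The operator $\mathcal{C}$ is positive semidefinite in every unitary
representation of $W_n$, in particular on the functions on one orbit. For
positive parameters its null space consists of the invariants.

By \eqref{inter}, $\mathcal{C}V'1=0$. So $V'1$ is constant on each regular
orbit, and $V'1=1$ by Proposition \ref{average}. Let $f$ be homogeneous of
degree $d\geq1$, and suppose that $V'=V_n$ in lower degrees. Every $T_j$
annihilates $V'f-V_nf$, and hence so does $d+\mathcal{C}$. This operator is
invertible on each orbit. Therefore $V'f=V_nf$ on the regular set.

It remains to remove the restriction on the parameters. The recursion
$(d+\mathcal{C})V_nf=\sum_jx_jV_n\partial_jf$ shows that the coefficients of
$V_nf$ are rational in $(\kappa_1,\kappa_2)$, without poles for
$\kappa_1,\kappa_2\geq0$. The same holds for $V_{n-1}f$. For a monomial $f$, the
inner integral in \eqref{U} is a combination of the $A_\iota$ times monomials
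in $z$ and $\rho$. Its coefficients are holomorphic for
$\operatorname{Re}k_0>0$, $\operatorname{Re}k>0$. By \eqref{phi} and Lemma
\ref{bounds}, the outer integral converges locally uniformly in this domain, so
$U_nf(x)$ is holomorphic there. The identity $V_nf(x)=U_nV_{n-1}f(x)$ thus
extends by analyticity to $\kappa_1,\kappa_2>0$, and by continuity to
$\kappa_1=0$. Since $V_{n-1}$ is bijective, $U_n$ maps polynomials to
polynomials.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bessel}]
The homogeneous expansion of the entire function $K_{n-1}(z,y')e^{y_n\xi}$
converges locally uniformly, together with all derivatives. By Lemma
\ref{bounds} we may apply $U_n$ termwise, and by Theorem \ref{main} the result
is $K_n(x,y)$. Average over $W_n$ using Proposition \ref{average}, and over
$W_{n-1}$ using Proposition \ref{prob}. The last assertion is Poisson's
integral.
\end{proof}

\section{Tools in $2n-1$ variables}

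In this section $k>N+1$, and $\mathcal{T}_1,\dots,\mathcal{T}_N$ are the
operators \eqref{dunkl} of $W_N$ in the variable $v\in\mathbb{R}^N$, with
parameters $(-\kappa_1,-k)$. For regular $v$ put $q_a=v_a^2$, and let
$q_{(1)}<\dots<q_{(N)}$ be these numbers in order. Define
\[
F(v)=\int_{\mathcal{B}_v}\psi\,du,\qquad
\mathcal{B}_v=\prod_{i=1}^{n-1}\big(q_{(2i)},q_{(2i+1)}\big).
\]
Here $u_0=0$, and $\psi$ is formed from \eqref{defs} as before; again
$P(u_i)<0$. The box $\mathcal{B}_v$ and the function $\psi$ are
$W_N$-invariant. Locally in $v$, the $u_i$ stay away from each other, and
$\psi$ is $\prod_{i\geq1}|P(u_i)|^k$ times a smooth function. So $\psi$,
extended by zero outside the box, is of class $C^{N+1}$. We may therefore apply
up to $N+1$ of the $\mathcal{T}_a$ under the integral sign.

\subsection{Second order equations}

The equations below are those of Muirhead \cite{M} for ${}_0F_1$ of a matrix
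argument, with general (here negative) parameters. Adding an exact derivative
to the integrand is a standard device for Selberg-type integrals; compare
Kaneko \cite{K}.

\begin{proposition}\label{second}
$\mathcal{T}_a^2F=y^2F$ for $1\leq a\leq N$.
\end{proposition}

\begin{proof}
Write $D_a=\partial/\partial q_a$. On $W_N$-invariant functions,
\[
\tfrac14\mathcal{T}_a^2=q_aD_a^2+(1-k_0)D_a
-k\sum_{b\neq a}\frac{q_aD_a-q_bD_b}{q_a-q_b}.
\]
On $\psi$ and its images under the $\vartheta_i$, the operator $D_a$ acts as
$\sum_i(q_a-u_i)^{-1}\vartheta_i$. Put $s=q_a$ and $\ell_i=P'(u_i)/P(u_i)$. Then
\[
\sum_{b\neq a}\frac1{s-q_b}\Big(\frac s{s-u_i}-\frac{q_b}{q_b-u_i}\Big)
=\frac{u_i}{s-u_i}\Big(\ell_i+\frac1{s-u_i}\Big),
\]
and so
\[
\tfrac14\mathcal{T}_a^2\psi=\Big\{s\Big(\sum_i\frac{\vartheta_i}{s-u_i}\Big)^2
-\sum_i\frac{(s+ku_i)\vartheta_i}{(s-u_i)^2}
+\sum_i\frac{(1-k_0-ku_i\ell_i)\vartheta_i}{s-u_i}\Big\}\psi.
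\]
For $i\geq1$, logarithmic differentiation of $h$ and of the $\rho_l^2$ gives
\[
\frac{\partial}{\partial u_i}\vartheta_i\psi=\Big\{\ell_i\vartheta_i
-2\sum_{l\neq i}\frac{\vartheta_i+\vartheta_l-k}{u_i-u_l}
+\frac{k_0-k-1}{u_i}\Big\}\vartheta_i\psi,
\]
where the sum includes $l=0$. Combining the two formulae,
\begin{equation}\label{exact}
\tfrac14\mathcal{T}_a^2\psi
+\sum_{i\geq1}\frac{\partial}{\partial u_i}\frac{u_i\vartheta_i\psi}{q_a-u_i}
=Z(q_a),
\end{equation}
where
\begin{align*}
Z(s)=\Big\{&s\Big(\sum_i\frac{\vartheta_i}{s-u_i}\Big)^2-\frac{k_0\vartheta_0}s
-\sum_{i\geq1}\frac{ku_i\vartheta_i}{(s-u_i)^2}\\
&+\sum_{i\geq1}\frac{\vartheta_i}{s-u_i}\Big(u_i\ell_i(\vartheta_i-k)-k
-2u_i\sum_{l\neq i}\frac{\vartheta_i+\vartheta_l-k}{u_i-u_l}\Big)\Big\}\psi.
\end{align*}
Now fix $q$ and $u$, and regard $Z$ as a rational function of $s$. It vanishes
at infinity. In its principal part at $u_i$ the mixed terms
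$\vartheta_i\vartheta_l$ cancel. For every $i$, including $i=0$, that principal
part is
\[
\Big\{\frac{u_i}{(s-u_i)^2}+\frac1{s-u_i}
\Big(1+u_i\ell_i-2u_i\sum_{l\neq i}\frac1{u_i-u_l}\Big)\Big\}
\vartheta_i(\vartheta_i-k_i)\psi.
\]
By \eqref{ode}, $\vartheta_i(\vartheta_i-k_i)\psi=\frac14y^2\rho_i^2\psi$. The
expression in braces, multiplied by $\rho_i^2=-P(u_i)/R'(u_i)^2$, is the
principal part of $-sP(s)/R(s)^2$ at $u_i$. Both $sP$ and $R^2$ are monic of
degree $2n$, so
\[
Z(s)=\frac{y^2}4\Big(1-\frac{sP(s)}{R(s)^2}\Big)\psi.
\]
Since $P(q_a)=0$, the right side of \eqref{exact} is $\frac14y^2\psi$.
Integrate over $\mathcal{B}_v$. The exact derivatives contribute nothing because
$k>1$.
\end{proof}

\subsection{A joint eigenfunction}

Put
\[
G=\prod_{a=1}^N(y+\mathcal{T}_a)F.
\]
This is a $C^1$ function on the regular set, invariant under permutations of
the $v_a$. Proposition \ref{second} and commutativity give $\mathcal{T}_aG=yG$
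for all $a$.

To compute $G$, introduce commuting indeterminates
$\Theta_0,\dots,\Theta_{n-1}$. Let $L$ be the map, linear over functions of
$(v,u)$, that sends $\prod_i\Theta_i^{m_i}$ to $\prod_i[\vartheta_i]_{m_i}\psi$.

\begin{lemma}\label{product}
With $e_i(\lambda)=2\lambda/(\lambda^2-u_i)$,
\[
G(v)=\int_{\mathcal{B}_v}L\prod_{a=1}^N\Big(y+\sum_ie_i(v_a)\Theta_i\Big)\,du.
\]
\end{lemma}

\begin{proof}
It suffices to show that
$\prod_{b\in J}\mathcal{T}_b\,\psi=L\prod_{b\in J}\sum_ie_i(v_b)\Theta_i$ for
every $J\subset\{1,\dots,N\}$. We use induction on $J$. A typical term on the
right is
\[
\prod_{b\in J}e_{\iota(b)}(v_b)\prod_i[\vartheta_i]_{m_i}\psi,\qquad
m_i=\#\iota^{-1}(i).
\]
Apply $\mathcal{T}_a$ with $a\notin J$. The derivative inserts the factor
$\sum_ie_i(v_a)\vartheta_i$. Reflections that involve no index of $J$ fix the
term. If $b\in J$ and $\iota(b)=i$, the two reflections involving $a$ and $b$
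together replace $e_i(v_b)$ by
\[
-k\Big(\frac{e_i(v_b)-e_i(v_a)}{v_a-v_b}+\frac{e_i(v_b)+e_i(v_a)}{v_a+v_b}\Big)
=-k\,e_i(v_a)e_i(v_b).
\]
Altogether $\mathcal{T}_a$ inserts $\sum_ie_i(v_a)(\vartheta_i-m_ik)$. Since
$(\vartheta_i-m_ik)[\vartheta_i]_{m_i}=[\vartheta_i]_{m_i+1}$, the induction is
complete.
\end{proof}

\subsection{Pairing the variables}

The last step passes from $W_N$ to $W_n\times W_{n-1}$. It was suggested by
the $\mathfrak{sl}_2$ Knizhnik--Zamolodchikov integrals of Schechtman and
Varchenko \cite{SV} and by Sahi's nonsymmetric Cauchy kernel \cite{Sa}. The
proof uses neither. Write $v=(x,z)$, and label the $\mathcal{T}_a$ by the
corresponding variables.

\begin{proposition}\label{pairing}
Let $G$ be any permutation-invariant $C^1$ function on the regular set of
$\mathbb{R}^N$ with $\mathcal{T}_aG=yG$ for all $a$. Let $\pi_j$ exchange $x_j$
and $z_j$, and put
\[
H=\prod_{j<n}(1-\pi_j)\big[G(x,-z)\big],\qquad
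\Pi=\prod_{j<n}(x_j-z_j),\qquad\Psi=H/\Pi.
\]
Then $(\widetilde T_j^x+\widetilde T_j^z)\Psi=0$ for $j<n$, and
$\widetilde T_n^x\Psi=y\Psi$.
\end{proposition}

\begin{proof}
The function $G(x,-z)$ has eigenvalue $y$ for each $\mathcal{T}_{x_j}$ and $-y$
for each $\mathcal{T}_{z_j}$. The operators
$\mathcal{T}_{x_j}+\mathcal{T}_{z_j}$ and $\mathcal{T}_{x_n}$ commute with all
$\pi_l$. So the former annihilate $H$, and $\mathcal{T}_{x_n}H=yH$. It suffices
to prove that
\begin{equation}\label{compare}
(\mathcal{T}_{x_j}+\mathcal{T}_{z_j})H
=\Pi\,(\widetilde T_j^x+\widetilde T_j^z)\Psi,\qquad
\mathcal{T}_{x_n}H=\Pi\,\widetilde T_n^x\Psi.
\end{equation}
The derivative terms agree, because $\partial_{x_j}+\partial_{z_j}$ and
$\partial_{x_n}$ annihilate $\Pi$.

We show that the reflection terms agree for every permutation-invariant $G$.
They depend linearly on the values of $G$ on one regular $W_N$-orbit. On that
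orbit $G$ is a linear combination of products $\prod_ag(v_a)$: let $g$ run over
the indicator functions of the $2^N$ sets obtained by choosing a sign for each
coordinate. So we may assume that $G$ is such a product. Then
\[
H=g(x_n)\prod_{j<n}[x_j,z_j],\qquad[a,b]=g(a)g(-b)-g(b)g(-a),
\]
where $a,b,c,d$ now denote values of variables. The bracket is a $2\times2$
determinant, and
\begin{gather}
[a,b]=-[b,a]=-[-a,-b],\nonumber\\
[a,c][b,d]=[a,b][c,d]-[c,b][a,d],\label{pl4}\\
[a,c]\,g(\pm b)=[a,b]\,g(\pm c)-[c,b]\,g(\pm a).\label{pl3}
\end{gather}
Let $a=x_j$ and $b=z_j$. We sort the terms of the first identity in
\eqref{compare} by the other variables they involve, omitting common factors.

(i) \emph{No other variable.} On the left, the two terms containing $\pi_j$
cancel, and the reflection $(a,b)\mapsto(-b,-a)$ fixes $[a,b]$. The terms with
$\kappa_1$ agree because $[-a,b]=-[a,-b]$ gives
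\[
\frac{[-a,b]}a+\frac{[a,-b]}b=\frac{(a-b)[a,-b]}{ab}
=(a-b)\Big(\frac{[-a,b]}{a(-a-b)}+\frac{[a,-b]}{b(a+b)}\Big).
\]

(ii) \emph{A second pair $c=x_l$, $d=z_l$.} Put $E=[a,b][c,d]$ and
$E'=[c,b][a,d]$. The transpositions $(a\,c)$ and $(b\,d)$ send $E$ to $E'$. By
\eqref{pl4}, $(a\,d)$ and $(b\,c)$ send $E$ to $E-E'$. So the transposition
terms agree if
\begin{multline*}
\Big(\frac1{a-c}+\frac1{b-d}\Big)(E-E')+\Big(\frac1{a-d}+\frac1{b-c}\Big)E'\\
=\Big(\frac1{a-c}+\frac1{b-d}\Big)
\Big(E-\frac{(a-b)(c-d)}{(c-b)(a-d)}E'\Big).
\end{multline*}
This follows from $(a-c)(b-d)-(a-d)(b-c)=(a-b)(c-d)$. The signed transpositions
become ordinary ones in the variables $a,b,-c,-d$. This substitution changes
the signs of both $[c,d]$ and $c-d$, so the same identity applies to them.

(iii) \emph{The variable $c=x_n$.} Put $E=[a,b]g(c)$ and $E'=[c,b]g(a)$. By
\eqref{pl3} the required identity for the transpositions is
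\[
\frac{E-E'}{a-c}+\frac{E'}{b-c}=\frac1{a-c}\Big(E-\frac{a-b}{c-b}E'\Big),
\]
which holds. For the signed transpositions use the variable $-c$ and the lower
signs in \eqref{pl3}.

This proves the first identity in \eqref{compare}. In the second, the sign
change of $x_n$ commutes with multiplication by $\Pi$. The other terms are
those of (iii), summed over $j$, with the transposition terms multiplied by
$-1$ on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
Apply Proposition \ref{pairing} to the function of Lemma \ref{product}. The box
$\mathcal{B}_v$ and the map $L$ are $W_N$-invariant. So $\Psi$ can be computed
under the integral and under $L$, with
$g(\lambda)=y+\sum_ie_i(\lambda)\Theta_i$. The $e_i$ are odd, so
$[a,b]=2y\sum_i(e_i(a)-e_i(b))\Theta_i$. Hence
\[
\frac{[x_j,z_j]}{x_j-z_j}=-4y\sum_iA_{ji}\Theta_i,\qquad
g(x_n)=2\Big(\frac y2+\sum_iA_{ni}\Theta_i\Big).
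\]
Thus $\Psi$ is $2(-4y)^{n-1}$ times the integral of the integrand of
\eqref{Phi} over $\mathcal{B}_{(x,z)}$.

Let $\chi(x,z)=1$ if each pair $\{q_{(2i-1)},q_{(2i)}\}$, $1\leq i<n$, consists
of one $x_j^2$ and one $z_l^2$, and let $\chi(x,z)=0$ otherwise. The domain of
integration in \eqref{Phi} is $\mathcal{B}_{(x,z)}$ in the first case and empty
in the second. Therefore $2(-4y)^{n-1}\Phi=\chi\Psi$. On the regular set $\chi$
is locally constant and invariant under $W_n\times W_{n-1}$, so it commutes
with $\widetilde T_j^x$ and $\widetilde T_j^z$. The identities for $\Phi$
follow from those for $\Psi$.
\end{proof}

\section{Closing Comments}

Theorem \ref{main} answers the two-parameter question of \cite{D4} and its
question about $B_n$ for $n\geq3$. Together with Sawyer's formula in type $A$
\cite{S2}, it gives an explicit finite-dimensional integral for the
intertwining operator of every classical root system. In rank two, Corollary
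\ref{B2} uses five variables where \cite{D4} uses seven, and it lowers the
threshold from $\frac32$ to $\frac12$. Its parameter range lies inside that of
\cite{AD}. The parameters in rank two that are new relative to \cite{AD} are
those with $\kappa_1+\kappa_2\leq\frac12$, which Theorem \ref{main} covers.

The formula can be tested by hand in low degree. At $x=(1,0)$, Corollary
\ref{B2} reduces to beta integrals. For $f=x_1^2$ and $f=x_2^2$ it gives
\[
\frac{k+1}{2(k_0+k)(2k+1)}\qquad\text{and}\qquad\frac{k}{2(k_0+k)(2k+1)},
\]
in agreement with the values computed directly from \eqref{dunkl}.

Three limitations remain. For $n\geq3$ the integrals are stated at regular
points, and the values of $V_nf$ on the mirrors are obtained by continuity. For
$0<\kappa_2\leq\frac12$ we have not removed the derivatives from \eqref{U},
although a density exists by \cite{JJLW}. Finally, as in \cite{D4}, the weight
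for the unsymmetrized operator can change sign. For example, at $x=(1,0)$ and
$t_1=\pm1$ the function $\gamma$ equals $2(\eta+s)(s+\eta t_0)$. Thus the
formulae compute R\"osler's measure, but they display its positivity only after
averaging over the group.

\end{document}
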